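\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\com{\mathbb{C}}
\newcommand\fl{\mathbb{F}_\ell}
\newcommand\p{\mathbb{P}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\newcommand\dmer{DM^{eff}_{R}}
\newcommand\mgr{\mathcal{M}_R}
\newcommand\mg{\mathcal{M}}
\newcommand\ihom{\underline{\operatorname{Hom}}}
\newcommand\upic{\underline{\operatorname{Pic}}}
\newcommand\oo{\mathbf{1}}
\newcommand\ay{\mathsf{A}}
\DeclareMathOperator\homm{Hom}
\DeclareMathOperator\endo{End}
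\DeclareMathOperator\pic{Pic}
\DeclareMathOperator\br{Br}
\DeclareMathOperator\ns{NS}
\DeclareMathOperator\alb{Alb}
\DeclareMathOperator\tor{Tor}
\DeclareMathOperator\id{id}
\numberwithin{equation}{subsection}

\begin{document}

\title{The dimension of slices and weight-degenerate motives\\ (for non-rational coefficients)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a coefficient ring that is not a $\q$-algebra. We prove that the slice functors on $R$-linear motivic complexes do not respect the dimension filtration, and that no weaker bound holds. Over $\com(x,y)$ the slices of motives of surfaces have arbitrarily large dimension, and a single surface has slices of infinite dimension if some odd prime is not invertible in $R$. Over $\com$ the $R$-linear form of a conjecture of J.~Ayoub holds for surfaces exactly when every abelian variety splits off a product of Jacobians $R$-linearly; hence it fails if $2$ is not invertible in $R$. We also construct Chow-weight-degenerate motives that are not even $1$-effective, contrary to an expectation of M.~Bondarko. For rational coefficients both questions remain open. In that case we prove the factorization predicted by Ayoub's conjecture for cycles of codimension two, up to Abel--Jacobi equivalence.
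\end{abstract}

\tableofcontents

\section*{Introduction}

The category $\dmer$ of $R$-linear motivic complexes over a perfect field $k$ carries three basic filtrations: by dimension, by powers of the Lefschetz motive (the slice filtration), and by Chow weights. Bondarko \cite{bon} computed the intersections of the levels of the first two for motives whose weights are bounded below. He left open two questions on the way these filtrations interact. The first is whether the slice functors preserve dimension. The second is whether a motive that is invisible to weights must also be invisible to slices. We answer both of them negatively for every $R$ that is not a $\q$-algebra.

Here are the precise statements. Write $d_{\le m}$ for the localizing subcategory of $\dmer$ generated by motives of varieties of dimension at most $m$. Write $\Phi^i$ for the right adjoint $\ihom(R\lan i\ra,-)$ to the twist $-\lan i\ra=-(i)[2i]$. Consider the assertion
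\[
\ay(m,i):\qquad \Phi^i(d_{\le m})\subset d_{\le m-i}.
\]
For $\q$-algebras and $i=1$ this is Conjecture 4.22 of \cite{ayconj}. Proposition 2.2.1 of \cite{bon} gives several equivalent forms of $\ay(m,i)$ for an arbitrary $R$. The assertion is easy if $i=0$ or $i\ge m$.

We prove that over $k=\com(x,y)$ it fails in all the remaining cases as soon as one prime is not invertible in $R$. Moreover, $d_{\le m-i}$ cannot be replaced by any $d_{\le N}$. If an odd prime is not invertible, then there is a smooth projective surface $S$ such that $\Phi^1\mgr(S)$ lies in no $d_{\le N}$ at all (Corollary \ref{cfail}). Over $\q$ there are similar examples among threefolds. The dimension is bounded from below by means of the incompressibility of Severi--Brauer varieties. The intersection theorem of \cite{bon} then turns this finite bound into an infinite one.

One could suspect that the Brauer group is the only obstacle, but it is not. Over an algebraically closed field of characteristic $0$ we show that $\ay(2,1)$ holds if and only if every abelian variety is an $R$-linear direct factor of a product of Jacobians (Theorem \ref{tjac}). By a recent theorem of Engel, de Gaay Fortman and Schreieder \cite{egfs}, it follows that $\ay(2,1)$ fails over $\com$ whenever $2$ is not invertible in $R$.

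The second question concerns \emph{right weight-degenerate} motives, that is, those of weight at most $n$ for every integer $n$. Ayoub's example of a non-zero motive of this sort is divisible by all powers of the Lefschetz motive. In Remark 2.3.1(1) of \cite{bon} it is suggested that every degenerate motive has this property. We construct a right degenerate motive that is not divisible by the Lefschetz motive even once (Theorem \ref{tdeg}). The construction works over any field that is not algebraic over a finite one, and uses the powers of one explicit curve.

All these examples come from torsion phenomena, so they say nothing about $R=\q$. This is the case that Ayoub actually conjectured, and \emph{we do not settle it}. Nor do we settle the question on degenerate motives for $R=\q$. Our only result for rational coefficients concerns the first open case of the conjecture: any cycle of codimension two on a product of two complex projective manifolds factors through a surface, up to Abel--Jacobi equivalence (Proposition \ref{prat}).

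Let us indicate the closest earlier work. Slices were known not to preserve compactness \cite{ayslice}; see also \cite{totaro}. That failure is caused by infinitely generated constant sheaves, which have dimension $0$, so it does not bear on $\ay(m,i)$. The slices of Severi--Brauer varieties of prime degree were computed by Kahn and Levine \cite{kl}, and we use their result. The relation between direct factors of Jacobians and the integral Hodge conjecture comes from \cite{bdgf} and \cite{voisin}. The idea of detecting a product of unramified classes by a degeneration goes back to Bloch and Esnault \cite{be} and to Gabber's appendix to \cite{ct}.

The paper is organized as follows. In \S\ref{sprel} we fix notation, recall what we need on Chow weights, and derive a necessary condition for a birational sheaf to have small dimension. In \S\ref{sdim} we study the dimension of slices. In \S\ref{sdeg} we construct the degenerate motives.

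\section{Preliminaries: dimension, weights, and birational sheaves}\label{sprel}

Only \S\ref{ssbir} contains anything beyond recollections.

In \S\ref{ssnot} we introduce the two filtrations. In \S\ref{ssw} we list the facts on the Chow weight structure that will be used. In \S\ref{ssbir} we apply them to birational sheaves and relate these sheaves to slices.

\subsection{Notation}\label{ssnot}

Throughout, $k$ is a perfect field of exponential characteristic $p$, and $R$ is a non-zero commutative $\z[\frac1p]$-algebra.

\begin{itemize}
\item $\dmer$ is the unbounded category of $R$-linear effective motivic complexes over $k$, and $\mgr(X)$ is the motive of a smooth variety $X$. We refer to \cite{voe} and \cite{mvw} for the standard facts: cancellation, duality, and the comparison with Chow groups.

\item For an integral motivic complex $N$ we write $N_R=N\otimes^L_\z R$.

\item We set $M\lan i\ra=M(i)[2i]$. A motive is \emph{$i$-effective} if it is isomorphic to $N\lan i\ra$ for some $N\in\dmer$. Such motives form a localizing subcategory.

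\item We set $\Phi^i=\ihom(R\lan i\ra,-)$ and $\nu^{\ge i}M=(\Phi^iM)\lan i\ra$. Both functors respect coproducts. The counit $\nu^{\ge i}M\to M$ is invertible if and only if $M$ is $i$-effective. The cone of $\nu^{\ge 1}M\to M$ is the \emph{zeroth slice} of $M$.
\end{itemize}

\begin{defi}\label{ddim}
1. For $m\ge 0$ the category $d_{\le m}\subset\dmer$ is the localizing subcategory generated by motives of smooth varieties of dimension at most $m$. For $m<0$ it is zero.

2. The \emph{dimension} $\dim M$ of a non-zero motive $M$ is the least $m$ such that $M\in d_{\le m}$. It is $\infty$ if there is no such $m$.

3. For $m,i\ge0$ we say that $\ay(m,i)$ holds (for $k$ and $R$) if $\Phi^i(d_{\le m})\subset d_{\le m-i}$.
\end{defi}

Duality and cancellation give two formulas. If $X$ is smooth projective of dimension $d$ and $0\le i\le d$, then
\begin{equation}\label{edual}
\Phi^i\mgr(X)\cong\ihom(\mgr(X),R\lan d-i\ra),
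\end{equation}
whereas $\Phi^i\mgr(X)=0$ for $i>d$. Next, for any $M$ and $j\ge 0$ we have
\begin{equation}\label{ecanc}
\Phi^{i+j}(M\lan j\ra)\cong\Phi^iM.
\end{equation}

\subsection{Chow weights: reminder}\label{ssw}

We use the homological convention for weights, as in \cite{bon}. The Chow weight structure $w$ on $\dmer$ is determined by the following rules. A motive $M$ has weights $\ge0$ if $\homm(\mgr(P),M[j])=0$ for all smooth projective $P$ and all $j>0$. It has weights $\le 0$ if it admits no non-zero morphisms into motives of weights $\ge1$. The shift $[1]$ raises weights by one, and $\mgr(P)$ has weight $0$ for $P$ smooth projective. In particular, the class of motives of weights $\le n$ is closed under coproducts and extensions.

\begin{pr}\label{pw}
1. The category $d_{\le m}$ (resp. $\dmer$) is compactly generated by the motives of smooth projective varieties of dimension at most $m$ (resp. of any dimension).

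2. Let $M\in d_{\le m}$ have weights $\ge 0$. Then there is a distinguished triangle $M_0\to M\to M_1$ in which $M_1$ has weights $\ge1$ and $M_0$ is a retract of a coproduct of motives of smooth projective varieties of dimension at most $m$.

3. If the weights of $N$ are bounded below and $N\lan i\ra\in d_{\le m}$, then $N\in d_{\le m-i}$.
\end{pr}
\begin{proof}
For assertion 1 see \cite[\S2.1]{bon}. By Proposition 1.2.5 of ibid., $w$ restricts to $d_{\le m}$, and the heart of the restriction consists of the retracts described in assertion 2. So we can take a weight decomposition of $M$ inside $d_{\le m}$. Assertion 3 is the second part of Theorem 2.1.1 of ibid. combined with cancellation.
\end{proof}

\begin{rema}\label{rtriv}
By the first assertion, it suffices to test $\ay(m,i)$ on motives of smooth projective varieties. For $d=i$ the right hand side of \eqref{edual} is an Artin motive. Hence $\ay(m,i)$ holds whenever $i\ge m$. It obviously holds for $i=0$ as well.
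\end{rema}

\subsection{Birational sheaves of small dimension}\label{ssbir}

A \emph{birational sheaf} is a presheaf with transfers $F$ that turns dense open embeddings into isomorphisms. Such an $F$ is a homotopy invariant Nisnevich sheaf without higher Nisnevich cohomology; see \cite[\S1.3]{ks}. Hence for any smooth $U$ we have
\begin{equation}\label{etor}
\homm(\mgr(U),F_R[j])\cong\tor^\z_{-j}(F(U),R).
\end{equation}
In particular, $F_R$ has weights $\ge0$. Chow correspondences between smooth projective varieties act on $F$, since they are morphisms of motives.

For a smooth projective $P$ denote by $F_{\le N}(P)$ the subgroup of $F(P)$ generated by the elements $\gamma^*s$. Here $Y$ runs through connected smooth projective varieties of dimension at most $N$, $s\in F(Y)$, and $\gamma\in CH^{\dim Y}(P\times Y)$.

\begin{lem}\label{lgen}
If $F$ is a birational sheaf and $F_R\in d_{\le N}$, then $(F(P)/F_{\le N}(P))\otimes R=0$ for every smooth projective $P$.
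\end{lem}
\begin{proof}
By \eqref{etor}, an element of $F(P)\otimes R$ is a morphism $f:\mgr(P)\to F_R$. Apply Proposition \ref{pw}(2) to $M=F_R$. There are no non-zero morphisms from $\mgr(P)$ into $M_1$, so $f$ factors through $M_0$. Since $\mgr(P)$ is compact, $f$ factors through a finite sum of motives $\mgr(Y)$ with $Y$ smooth projective of dimension at most $N$. We have $\homm(\mgr(P),\mgr(Y))=CH^{\dim Y}(P\times Y)\otimes R$ and $\homm(\mgr(Y),F_R)=F(Y)\otimes R$. Thus $f$ lies in the image of $F_{\le N}(P)\otimes R$.
\end{proof}

Now let $X$ be smooth, projective and geometrically connected. For a connected smooth $U$ set
\[
\upic_X(U)=\pic(U\times X)/\pic(U)=\pic(X_{k(U)}).
\]
This is a birational sheaf.

\begin{lem}\label{lpic}
If $\dim X=d\ge 1$, then there is a distinguished triangle
\[
R\lan1\ra\to\Phi^{d-1}\mgr(X)\to(\upic_X)_R .
\]
Hence for $N\ge1$ the motive $\Phi^{d-1}\mgr(X)$ belongs to $d_{\le N}$ if and only if $(\upic_X)_R$ does.
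\end{lem}
\begin{proof}
We have $\z\lan1\ra\cong\gm[1]$. So the only non-zero homotopy sheaves of $\ihom(\mg_\z(X),\z\lan1\ra)$ are $\gm$ in homological degree $1$ and $\upic_X$ in degree $0$. Since $\mg_\z(X)$ is compact, this internal Hom commutes with $-\otimes^LR$. It remains to apply \eqref{edual} and to note that $R\lan1\ra\in d_{\le1}$.
\end{proof}

\section{The dimension of slices and a conjecture of Ayoub}\label{sdim}

By Lemma \ref{lpic}, the assertion $\ay(m,m-1)$ says that Picard sheaves have dimension at most $1$. We show that their dimension can be large for two independent reasons.

In \S\ref{sssb} we use the discrete part of the Picard sheaf, twisted by a Brauer class. In \S\ref{ssjac} we use its connected part, over an algebraically closed field. In \S\ref{ssrat} we turn to rational coefficients.

\subsection{Slices of unbounded and of infinite dimension}\label{sssb}

Let $A$ be a central division $k$-algebra of degree $n=\ell^e$ for a prime $\ell\ne p$. Let $X$ be its Severi--Brauer variety, so that $\dim X=n-1$. For any field $K\supset k$ the group $\pic(X_K)$ is the kernel of the map $\z\to\br(K)$ that sends $1$ to $[A_K]$. Thus $\upic_X$ is the subsheaf with transfers of the constant sheaf $\z$ given by
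\[
\upic_X(U)=\operatorname{per}(A_{k(U)})\cdot\z ,
\]
where $\operatorname{per}$ denotes the period. We need two known results.

\begin{itemize}
\item[(K)] \emph{Karpenko's incompressibility theorem} (see \cite[Theorem 2.1]{km}). Let $Z\subset X$ be a closed subvariety that has a point over a finite extension of $k(X)$ of degree prime to $\ell$. Then $Z=X$.

\item[(KL)] \emph{The Kahn--Levine theorem} \cite{kl}. Assume $n=\ell$. Then the slices of $\mg_\z(X)$ are $\z_{A^{\otimes(j+1)}}\lan j\ra$ for $0\le j\le\ell-1$, and the other slices vanish. Here $\z_B\subset\z$ is the sheaf $U\mapsto\operatorname{ind}(B_{k(U)})\cdot\z$.
\end{itemize}

\begin{theo}\label{tsb}
Assume that $\ell$ is not invertible in $R$ and that $n\ge3$. Put $F=\upic_X$.

1. We have $\dim F_R\ge n-1$.

2. If $n=\ell$, then $F_R$ is the zeroth slice of $\mgr(X)$, and $\dim F_R=\infty$.

3. If $n\ge4$, then there is a smooth projective threefold $T\subset X$ with $\upic_T\cong F$.

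4. If $k$ is uncountable of characteristic $0$, then there is a smooth projective surface $S\subset X$ with $\upic_S\cong F$.
\end{theo}
\begin{proof}
1. The algebra $A$ splits over $k(X)$, so $F(X)=\z$. We claim that $F_{\le n-2}(X)\subset\ell\z$. Given this, $(F(X)/F_{\le n-2}(X))\otimes R$ surjects onto $R/\ell R\neq0$, and Lemma \ref{lgen} yields $F_R\notin d_{\le n-2}$.

Take a connected smooth projective $Y$, an element $s\in F(Y)\subset\z$, and a correspondence $\gamma\in CH^{\dim Y}(X\times Y)$. Then $\gamma^*s=\mu s$, where $\mu$ is the degree of the zero-cycle induced by $\gamma$ on $Y_{k(X)}$. Suppose that $\mu s$ is prime to $\ell$. We must show that $\dim Y\ge n-1$.

Since $s$ is prime to $\ell$, the period of $A_{k(Y)}$ equals $1$. So there is a rational map $Y\dashrightarrow X$; let $Z$ be the closure of its image. Since $\mu$ is prime to $\ell$, the variety $Y$ has a point over an extension $K/k(X)$ of degree prime to $\ell$. As $Y$ is smooth and $Z$ is proper, the Lang--Nishimura lemma gives $Z(K)\neq\emptyset$. By (K) we have $Z=X$, whence $\dim Y\ge n-1$.

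2. Over every extension of $k$ the algebras $A^{\otimes j}$ with $1\le j\le\ell-1$ have the same index, and this index equals the period of $A$. The algebra $A^{\otimes\ell}$ is split. So (KL) gives a finite filtration of $\mgr(X)$ with factors
\[
F_R,\quad F_R\lan1\ra,\quad\dots,\quad F_R\lan\ell-2\ra,\quad R\lan\ell-1\ra .
\]
Here $F_R$ is the last quotient. It receives no non-zero morphisms from $1$-effective motives, because $F$ is birational. Hence it is the zeroth slice.

Suppose that $N=\dim F_R$ is finite. By assertion 1 we have $N\ge\ell-1\ge2$. The motives $\mgr(X)$ and $R\lan\ell-1\ra$ belong to $d_{\le\ell-1}\subset d_{\le N+\ell-3}$. The motives $F_R\lan j\ra$ with $0\le j\le\ell-3$ belong to $d_{\le N+\ell-3}$ as well. Hence so does the remaining factor $F_R\lan\ell-2\ra$. Since $F_R$ has weights $\ge0$, Proposition \ref{pw}(3) yields $F_R\in d_{\le N-1}$. This contradicts the choice of $N$.

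3, 4. The anticanonical system of $X$ is defined over $k$, and over $\bar k$ it consists of the hypersurfaces of degree $n$ in $\p^{n-1}$. The field $k$ is infinite, since it carries a non-commutative central division algebra.

For assertion 3 let $T$ be a smooth intersection of $n-4$ anticanonical divisors. By the Grothendieck--Lefschetz theorem, its geometric Picard group is generated by $\mathcal O(1)$.

For assertion 4 take $S=X$ if $n=3$. If $n\ge4$, the Noether--Lefschetz theorem says that a very general intersection of $n-3$ hypersurfaces of degree $n$ is a smooth surface with Picard group $\z\cdot\mathcal O(1)$. The parameter space is a product of projective spaces over the uncountable field $k$. So it has a $k$-point outside the countably many proper closed subsets that must be avoided. Let $S$ be the corresponding surface.

Let $V$ be $T$ or $S$, and let $K\supset k$ be a function field. The group $\pic(V_K)$ is the kernel of the obstruction map $\pic(V_{\bar K})=\z\to\br(K)$. This map is compatible with the restriction from $X$. Hence $\upic_X\to\upic_V$ is an isomorphism.
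\end{proof}

\begin{coro}\label{cfail}
Assume that $R$ is not a $\q$-algebra.

I. Let $k=\com(x,y)$.

1. The assertion $\ay(m,i)$ holds if and only if $i=0$ or $i\ge m$.

2. If $1\le i<m$, then $\Phi^i(d_{\le m})$ is not contained in $d_{\le N}$ for any $N$.

3. If some odd prime is not invertible in $R$, then there is a smooth projective surface $S$ such that $\Phi^1\mgr(S)$, $\nu^{\ge1}\mgr(S)$, and the zeroth slice of $\mgr(S)$ all have infinite dimension.

II. Let $k=\q$ and $2\le i<m$. Then $\Phi^i(d_{\le m})$ is not contained in $d_{\le N}$ for any $N$.
\end{coro}
\begin{proof}
Fix a prime $\ell$ that is not invertible in $R$. Both fields carry central division algebras of degree $n=\ell^e$ for every $e$. For $\com(x,y)$ one can take the symbol algebras $(x,y)_n$.

I. Let $S$ be the surface given by Theorem \ref{tsb}(4). By Lemma \ref{lpic} and Theorem \ref{tsb}(1) we have $\dim\Phi^1\mgr(S)\ge n-1$. The motive $M=\mgr(S)\lan i-1\ra$ lies in $d_{\le i+1}\subset d_{\le m}$, and $\Phi^iM\cong\Phi^1\mgr(S)$ by \eqref{ecanc}. Letting $n$ grow we obtain assertion 2. Together with Remark \ref{rtriv} it gives assertion 1.

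For assertion 3 take $n=\ell$ odd. Then $\Phi^1\mgr(S)$ has infinite dimension by Theorem \ref{tsb}(2). It has weights $\ge0$ by Lemma \ref{lpic}, so its twist $\nu^{\ge1}\mgr(S)$ has infinite dimension by Proposition \ref{pw}(3). The same is then true for the zeroth slice, since $\mgr(S)\in d_{\le2}$.

II. Argue in the same way with $M=\mgr(T)\lan i-2\ra$, for $T$ as in Theorem \ref{tsb}(3).
\end{proof}

\begin{rema}\label{rsb}
1. Theorem \ref{tsb}(1) does not depend on the characteristic. So $\ay(n-1,n-2)$ fails over every perfect field that carries a central division algebra of degree $n=\ell^e\ge3$, provided that $\ell$ is not invertible in $R$.

2. Take $R=\z[\frac1p]$ and $n=\ell=3$. Then $F_R$ is the zeroth homotopy sheaf of the motive of the surface $X$, and it has infinite dimension. Thus the homotopy $t$-structure does not restrict to $d_{\le N}$ for any $N\ge2$. Compare this with the conjectural picture for rational coefficients in \cite{abv}.

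3. We do not know whether a single geometric motive can have a slice of infinite dimension when $2$ is the only non-invertible prime.
\end{rema}

\subsection{Algebraically closed fields: direct factors of Jacobians}\label{ssjac}

In this subsection $k$ is algebraically closed of characteristic $0$.

For an abelian variety $B$ let $\mathcal J(B)\subset\endo(B)$ consist of the endomorphisms that factor through a product of Jacobians of curves. This is a two-sided ideal. It has finite index, because $B$ is an isogeny factor of a Jacobian. Denote by $\iota(B)$ the least positive integer in $\mathcal J(B)$. Thus $\iota(B)=1$ if and only if $B$ is a direct factor of a product of Jacobians.

\begin{theo}\label{tjac}
I. The following conditions are equivalent.

1. $\ay(2,1)$ holds.

2. $\ay(m,m-1)$ holds for some $m\ge2$.

3. $\ay(m,m-1)$ holds for all $m\ge2$.

4. For every abelian variety $B$ over $k$ the integer $\iota(B)$ is invertible in $R$.

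II. If $k=\com$ and $2$ is not invertible in $R$, then these conditions fail.
\end{theo}
\begin{proof}
I. We view an abelian variety $B$ as the birational sheaf of morphisms into $B$. Let $X$ be connected smooth projective and $B=\pic^0_X$. There is an exact sequence
\[
0\to B\to\upic_X\to\ns(X)\to0
\]
in which $\ns(X)$ is a constant sheaf. So $\ns(X)_R\in d_{\le0}$, and Lemma \ref{lpic} gives
\begin{equation}\label{eab}
\Phi^{\dim X-1}\mgr(X)\in d_{\le1}\iff B_R\in d_{\le1}.
\end{equation}

Condition 3 obviously implies condition 2. Condition 2 implies condition 1 by \eqref{ecanc}, since $d_{\le2}\lan m-2\ra\subset d_{\le m}$.

Assume condition 4. Then $B_R$ is a retract of $J_R$ for a product of Jacobians $J$. The Jacobian of a curve $C$ is a direct summand of $\mg_\z(C)$; see \cite[\S3.4]{voe}. Hence $B_R\in d_{\le1}$. By \eqref{eab} and Remark \ref{rtriv} we obtain condition 3.

Finally, assume condition 1 and let $B\ne 0$ be an abelian variety. A smooth ample complete intersection surface $S$ in $B^\vee\times\p^2$ satisfies $\pic^0_S\cong B$ by the Lefschetz theorem. So \eqref{eab} gives $B_R\in d_{\le1}$.

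We apply Lemma \ref{lgen} to the sheaf $F=B$ and the variety $P=B$. We have $F(P)=B(k)\oplus\endo(B)$, and the projection to $\endo(B)$ sends a section to the induced homomorphism of Albanese varieties. For a section $\gamma^*s$ with $s\in F(Y)$ this homomorphism factors through $\alb(Y)$. If $\dim Y\le1$, then $\alb(Y)$ is a Jacobian or zero. Hence the projection maps $F_{\le1}(P)$ into $\mathcal J(B)$, and the lemma yields
\[
(\endo(B)/\mathcal J(B))\otimes R=0.
\]
The ring $\endo(B)/\mathcal J(B)$ is finite of characteristic $\iota(B)$. So its additive group has a quotient $\z/\ell$ for every prime $\ell$ dividing $\iota(B)$. Therefore all these primes are invertible in $R$.

II. Let $(B,\theta)$ be a very general principally polarized complex abelian variety of dimension $g\ge4$, and let $c=\theta^{g-1}/(g-1)!\in H_2(B,\z)$ be its minimal class. We use two theorems. By \cite{egfs}, the class of any curve on $B$ is an even multiple of $c$. By \cite{bdgf}, the integral Hodge conjecture holds for one-cycles on products of Jacobians.

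Write $\iota(B)\id_B=f\circ h$ with $h:B\to J$ and $f:J\to B$, where $J$ is a product of Jacobians. The integral Hodge class $h_*c$ on $J$ is algebraic. Hence so is $f_*h_*c=\iota(B)^2c$. Therefore $\iota(B)$ is even, and condition 4 fails.
\end{proof}

\subsection{On rational coefficients: cycles of codimension two}\label{ssrat}

Let $R=\q$. Then condition I.4 of Theorem \ref{tjac} is vacuous, and the first open case is $\ay(m,m-2)$. For connected smooth projective $P$ and $Q$, a cycle $Z\in CH^2(P\times Q)_\q$ is the same thing as a morphism $\mg_\q(P)\to\mg_\q(Q)^\vee\lan2\ra$. By \eqref{edual} and the argument used for Lemma \ref{lgen}, the assertion $\ay(m,m-2)$ predicts that $Z$ factors through the motive of a smooth projective variety of dimension at most $2$. We can prove this up to an error that the Bloch--Beilinson conjectures force to vanish.

\begin{pr}\label{prat}
Let $k=\com$. Any $Z\in CH^2(P\times Q)_\q$ can be written as $Z_1+Z_2$, where $Z_1$ factors through the motive of a (not necessarily connected) smooth projective variety of dimension at most $2$, and $Z_2$ is homologically trivial with zero rational Abel--Jacobi invariant.
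\end{pr}
\begin{proof}
There is nothing to prove if $P$ or $Q$ has dimension at most $2$, so we assume that both have larger dimension. We omit the subscript $\q$.

By \cite{murre} we have $\mg(P)=P_{\le1}\oplus P'$, where $P_{\le1}$ is a retract of the motive of a curve and $P'$ has no homology in degrees $\le1$. Decompose $\mg(Q)=Q_{\le1}\oplus Q'$ similarly. Both $P_{\le1}$ and $Q_{\le1}^\vee\lan2\ra$ are retracts of motives of varieties of dimension at most $2$. So we may replace $Z$ by its component $P'\to Q'^\vee\lan2\ra$. This component acts on homology only through a map $H_2(P)\to H^2(Q)$.

Choose smooth ample complete intersection surfaces $a:S\to P$ and $b:T\to Q$. Then $a_*$ is surjective on $H_2$, and $b^*$ is injective on $H^2$. Put
\[
W=b^*\circ Z\circ a_*:\ \mg(S)\to\mg(T)^\vee\lan2\ra=\mg(T).
\]
Homological and numerical equivalence agree for cycles of codimension two \cite{lieb}. So by \cite{jannsen} the algebra of homological endomorphisms of $\mg(S)\oplus\mg(T)$ is semisimple. Hence there is a correspondence $V:\mg(T)\to\mg(S)$ such that $WVW$ and $W$ agree on homology.

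Set $Z_1=Z\circ a_*\circ V\circ b^*\circ Z$ and $Z_2=Z-Z_1$. Then $Z_1$ factors through $\mg(S)$. The morphism $b^*Z_2a_*=W-WVW$ is homologically trivial. Since $Z_2$ is again a morphism $P'\to Q'^\vee\lan2\ra$, it acts only through $H_2(P)\to H^2(Q)$, and therefore it is homologically trivial too. Lastly, $Z_2$ is fixed by the projector onto $P'\otimes Q'$. This projector kills $H^3(P\times Q,\q)$, so the Abel--Jacobi invariant of $Z_2$ vanishes.
\end{proof}

\section{Weight-degenerate motives that are not $1$-effective}\label{sdeg}

Recall that a motive is \emph{right degenerate} if it has weights $\le n$ for every $n\in\z$. To obtain such a motive we invert a morphism that lowers weights. The difficulty is to make sure that the tensor powers of this morphism survive in the zeroth slice.

In \S\ref{ssbott} we give a criterion for this survival, with finite coefficients. In \S\ref{sscurve} we verify it for an explicit curve and prove the theorem.

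\subsection{A criterion in terms of the generic point}\label{ssbott}

In this subsection $k$ is algebraically closed and the coefficient ring is $\fl$, for a prime $\ell\ne p$. We write $\oo$ for the unit motive and $\mg(X)$ for $\mg_{\fl}(X)$. A primitive $\ell$-th root of unity defines the Bott element $\tau:\oo\to\oo(1)$.

If $X$ is smooth projective of dimension $d$, then duality gives
\begin{equation}\label{ehom}
\homm(\oo(q),\mg(X)[-j])\cong H^{2d-j}(X,\fl(d-q)).
\end{equation}

\begin{lem}\label{lbott}
1. For any $N\in DM^{eff}_{\fl}$ the map $\homm(\oo,N)\to\homm(\oo,N(1))$, $a\mapsto a\otimes\tau$, is bijective.

2. Let $X$ be connected smooth projective of dimension $n$, and let
\[
\xi\in\homm(\oo,\mg(X)[-n])=H^n(X,\fl(n)).
\]
If $\xi$ factors through a $1$-effective motive, then its restriction to $H^n(k(X),\fl(n))=K^M_n(k(X))/\ell$ is zero.
\end{lem}
\begin{proof}
1. Both sides are homological functors of $N$ that respect coproducts. By Proposition \ref{pw}(1) it suffices to treat shifts of $\mg(P)$, for $P$ connected smooth projective of some dimension $d$. By \eqref{ehom}, the map in question is then
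\[
\tau:H^*(P,\fl(d))\to H^*(P,\fl(d+1)).
\]
Let $\epsilon$ be the projection from the \'etale site of $P$ to its Zariski site. The Beilinson--Lichtenbaum theorem \cite{voel} identifies $\fl(q)$ with $\tau_{\le q}R\epsilon_*\mu_\ell^{\otimes q}$. Since $k$ is algebraically closed, $R^j\epsilon_*\mu_\ell^{\otimes q}=0$ for $j>d$. So both groups coincide with \'etale cohomology, on which $\tau$ is invertible.

2. Write $\xi=g\circ f$ with $f:\oo\to N(1)$. By assertion 1 we have $f=a\otimes\tau=a(1)\circ\tau$ for some $a:\oo\to N$. Hence $\xi=\eta\circ\tau$, where
\[
\eta=g\circ a(1)\in\homm(\oo(1),\mg(X)[-n])=H^n(X,\fl(n-1)).
\]
The class $\eta$ vanishes at the generic point, because the motivic cohomology of a field is zero in degrees exceeding the weight. Hence $\xi$ vanishes there too.
\end{proof}

\subsection{The construction}\label{sscurve}

Now let $k$ be a perfect field that is not algebraic over a finite field, and let $\ell\ne p$ be a prime. Choose an element $t\in k^*$ and a valuation $v$ of $\bar k$ with $v(t)>0$ and $v(\ell)=0$. In characteristic $0$ we can take for $t$ a prime number different from $\ell$. In positive characteristic we can take any $t$ that is transcendental over $\mathbb F_p$.

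Let $C$ be the smooth projective curve over $k$ with affine equation
\[
y^\ell=\frac{x(1-tx)}{x-t}.
\]
The right hand side has simple zeros at $0$ and $1/t$, and simple poles at $t$ and $\infty$. So $C$ is geometrically connected, and it is totally ramified over $0$ and $\infty$. Thus the divisor of $x$ on $C$ is divisible by $\ell$. Therefore $x$ defines a class
\[
u\in H^1(C,\fl(1))=\homm(\oo,\mg(C)[-1])
\]
whose restriction to the generic point is $\{x\}\in k(C)^*/\ell$. The tensor power $u^{\otimes n}$ is an element of $H^n(C^n,\fl(n))$. Up to sign, its restriction to the generic point is the symbol $\{x_1,\dots,x_n\}$, where $x_i$ is the function $x$ on the $i$-th factor.

\begin{lem}\label{lsymb}
For every $n\ge1$ the symbol $\{x_1,\dots,x_n\}$ is non-zero in $K_n^M(\bar k(C^n))/\ell$.
\end{lem}
\begin{proof}
Put $L_0=\bar k(x_1,\dots,x_n)$ and $L=\bar k(C^n)$. Extend $v$ to the Gauss valuation of $L_0$. Its value group $v(\bar k^*)$ is divisible. Its residue field is the rational function field $\lambda=\kappa(\bar x_1,\dots,\bar x_n)$, where $\kappa$ is the residue field of $\bar k$.

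Each element $x_i(1-tx_i)/(x_i-t)$ is a unit with residue $1$. Since $v(\ell)=0$, it is an $\ell$-th power in the henselization of $L_0$. The field $L$ is the Kummer extension of $L_0$ generated by the $\ell$-th roots of these elements, so it embeds into the henselization. Thus $v$ extends to $L$ with the same value group and the same residue field $\lambda$.

As the value group is divisible, every $f\in L^*$ is a unit times an $\ell$-th power. The residue of this unit gives a well-defined homomorphism $\rho:L^*\to\lambda^*/\ell$. We check that $\rho$ respects the Steinberg relation. This is clear if $f$ and $1-f$ are both units. If $v(f)>0$, then $\rho(1-f)=1$, and the case $v(1-f)>0$ is symmetric. If $v(f)<0$, then $\rho(1-f)=\rho(-f)$, and $\{a,-a\}=0$ in $K_2^M(\lambda)$.

So $\rho$ induces a map $K_n^M(L)/\ell\to K_n^M(\lambda)/\ell$. It sends our symbol to $\{\bar x_1,\dots,\bar x_n\}$, whose iterated residue along the coordinate hyperplanes is $\pm1\in\z/\ell$.
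\end{proof}

\begin{theo}\label{tdeg}
Assume that $k$ is not algebraic over a finite field and that $R$ is not a $\q$-algebra. Then $\dmer$ contains a right degenerate motive that is not $1$-effective.
\end{theo}
\begin{proof}
Let $\ell$ be a prime that is not invertible in $R$; then $\ell\ne p$.

\emph{Coefficients $\f l$.} With $\fl$-coefficients put $D_n=\mg(C^n)[-n]$, and let $D$ be the homotopy colimit of the sequence
\[
\oo=D_0\xrightarrow{u}D_1\xrightarrow{\id\otimes u}D_2\xrightarrow{\id\otimes u}D_3\to\cdots .
\]
We claim that $D$ is not $1$-effective. Base change respects coproducts and twists, so we may assume that $k=\bar k$.

Suppose that $D$ is $1$-effective. Then its zeroth slice vanishes. This slice is the homotopy colimit of the zeroth slices of the $D_n$, and $\oo$ is compact. Hence for some $n$ the morphism $u^{\otimes n}:\oo\to D_n$ becomes zero in the zeroth slice of $D_n$. That is, it factors through the $1$-effective motive $\nu^{\ge1}D_n$. By Lemma \ref{lbott}(2), $u^{\otimes n}$ vanishes at the generic point of $C^n$. This contradicts Lemma \ref{lsymb}.

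\emph{General coefficients.} Let $D'$ be the $\z[\frac1p]$-linear motive underlying $D$, and let $D''=D'\otimes^LR\in\dmer$. Both changes of coefficients respect coproducts. So $D''$ is a homotopy colimit of the motives
\[
D''_n=\operatorname{Cone}\bigl(\ell:\mgr(C^n)\to\mgr(C^n)\bigr)[-n],
\]
and $D''_n$ has weights $\le1-n$. We may start the sequence at any index $n_0$. This exhibits $D''$ as the cone of a morphism between two motives of weights $\le1-n_0$. So $D''$ has weights $\le2-n_0$ for every $n_0$; that is, it is right degenerate.

Suppose that $D''$ is $1$-effective. Extension and restriction of coefficients commute with twists, so the $\z[\frac1p]$-linear motive underlying $D''$ is $1$-effective as well. This motive underlies $D\otimes_{\fl}(\fl\otimes^L_\z R)$. Since $R/\ell R\ne0$, it has $D'$ as a direct summand. Hence $D'$ is $1$-effective, and so is $D'\otimes^L\fl\cong D\oplus D[1]$. This contradicts the first step.
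\end{proof}

\begin{rema}\label{rdeg}
1. The twist $D''\lan i\ra$ is a right degenerate motive that is $i$-effective but not $(i+1)$-effective. So degenerate motives occur at every level of the slice filtration.

2. In \cite{bs} the effectivity of a geometric motive is expressed in terms of its weight complex; see \cite{bk} for an extension to motivic complexes. A degenerate motive has trivial weight complex. So the theorem shows that no criterion of this kind can hold for all objects of $\dmer$, under its assumptions on $k$ and $R$.

3. The class $u$ comes from a point of order $\ell$ on the Jacobian of $C$, and it has no rational analogue: $H^1(C,\q(1))$ consists of constants only. A rational version of the construction would need indecomposable higher Chow cycles all of whose exterior products are non-zero in the zeroth slice. We do not know whether such cycles exist.
\end{rema}

\end{document}
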